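\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}

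\begin{document}

\title{Singular automorphic products in signature $(4,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F22, 11F27, 11F50, 11F55}
\keywords{automorphic product of singular weight, Hermitian modular form, hyperbolic reflection group, eta quotient, Weil representation}

\begin{abstract}
Sun, Wang and Williams classified the holomorphic automorphic products of singular weight on lattices that split two hyperbolic planes. We remove the splitting hypothesis for every lattice of signature $(4,2)$ whose discriminant field is not $\QQ(i)$ or $\QQ(\sqrt{-3})$. Up to conjugation, these lattices carry exactly $18$ modular forms of singular weight whose zeros lie on rational quadratic divisors. Every singular automorphic product on such a lattice is among them, and at least $16$ of them are automorphic products. The proof takes place at a $1$-dimensional cusp where the form does not vanish. It combines coverings of the plane by discs with the uncertainty principle for finite Fourier transforms.
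\end{abstract}

\maketitle

\section{Introduction}

Borcherds' theta lift \cite{Bor95,Bor98} produces modular forms on $\mathrm O(l,2)$ that have infinite product expansions. The holomorphic ones of the smallest possible positive weight $l/2-1$ are called \emph{singular automorphic products}. The first example was the denominator of the fake monster algebra. Its twists $\Phi_g$ by elements $g$ of Conway's group \cite{Bor92} give further examples, by work of Scheithauer (see \cite{Sch04}) that was completed by Wang and Williams \cite{WW25}. In 1995 Borcherds asked whether there are only finitely many singular automorphic products, and Li and Wang \cite{LW26} have recently proved that this is so. Their proof gives no list, which leaves the following problem.

\begin{problem}\label{problem}
Determine the singular automorphic products on all even lattices of signature $(l,2)$.
\end{problem}

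Scheithauer \cite{Sch06,Sch17}, Dittmann \cite{Dit19}, and Driscoll-Spittler, Scheithauer and Wilhelm \cite{DSW23} obtained classifications under conditions on the lattice and on the input. The closest result to ours is due to Sun, Wang and Williams \cite{SWW26}, who assume only that the lattice has the form $2U\oplus L$ and find $27$ products. In this paper we work in signature $(4,2)$ and assume nothing about splitting, level or input.

\subsection{Special modular forms}
Following \cite{WW23}, we call a non-constant holomorphic modular form for a finite-index subgroup of $\mathrm O^+(M)$ \emph{special} if its divisor is a sum of rational quadratic divisors. Every singular automorphic product is special. Two forms are \emph{conjugate} if a similarity of the rational quadratic spaces takes one to a multiple of the other.

If $M$ has signature $(4,2)$, then the singular weight is $1$. We call $K=\QQ(\sqrt{-\det M})$ the \emph{discriminant field} and denote its discriminant by $d$. Four of the $27$ products of \cite{SWW26} have this signature, and they have $d=-3$ or $-4$. For every other $d$, the theorem of \cite{SWW26} says that there is no singular automorphic product on $2U\oplus L$.

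\subsection{Main results}

\begin{theorem}\label{MTH}
Up to conjugation, there are exactly $18$ special modular forms of singular weight on the even lattices of signature $(4,2)$ with $d\neq-3,-4$. They are listed in Table \ref{tab:main}. In particular, every singular automorphic product on such a lattice is conjugate to one of them. All of them, except possibly $\sB_{0,1}$ and $\sE$, are automorphic products.
\end{theorem}

\begin{table}[ht]
\renewcommand\arraystretch{1.2}
\[
\begin{array}{c|c|c||c|c|c}
d&\text{boundary value}&\text{forms}&d&\text{boundary value}&\text{forms}\\ \hline
-7&1^{-1}2^27^{-1}14^2&\Phi_g&-15&1^23^{-1}5^{-1}15^2&\Phi_g\\
-7&3^121^1&\Phi_g&-15&1^{-1}2^13^15^115^{-1}30^1&\Phi_g\\
-8&1^{-1}2^13^14^18^{-1}24^1&\Phi_g&-20&1^12^14^{-1}5^{-1}10^120^1&\Phi_g\\
-8&2^24^{-1}8^{-1}16^2&\sA_1,\ \sA_2&-20&4^120^1&\sD_0,\ \sD_1,\ \sE\\
-8&8^116^1&\sB_{0,0},\ \sB_{0,1},\ \sB_{1,0}&-23&1^123^1&\Phi_g\\
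-11&2^122^1&\sC_1,\ \sC_2&-24&1^13^{-1}4^16^18^{-1}24^1&\Phi_g
\end{array}
\]
\caption{The $18$ forms. The shape $\prod k^{b_k}$ stands for $\prod\eta(k\tau)^{b_k}$, the restriction of the form to one of its $1$-dimensional cusps. The form $\Phi_g$ is the twisted denominator with that cycle shape. The other ten are the theta series of Section \ref{subsec:models}.}\label{tab:main}
\end{table}

Some of the ten theta series are also twisted denominators, but we shall not need to identify them. We prove that they are special by the following criterion, which holds for every $d$. Weyl sums are defined in Section \ref{sec:Weyl}.

\begin{theorem}\label{MTH:criterion}
Let $F$ be a modular form of weight $1$ in signature $(4,2)$ whose restriction $h$ to some $1$-dimensional cusp is nonzero. Then $F$ is special if and only if $h$ has no zeros in $\HH$ and $F$ is a Weyl sum at each cusp where $h$ vanishes.
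\end{theorem}

Theorem \ref{MTH} does not solve Problem \ref{problem} in full. We do not treat $d=-3,-4$ or other signatures, and we have not decided whether $\sB_{0,1}$ and $\sE$ are lifts of inputs with integral principal part.

\subsection{Sketch of the proof}
The classification in \cite{SWW26} uses a $1$-dimensional cusp that carries a root system. We use one that carries none. The boundary value $h$ is then a modular unit of weight $1$ with complex multiplication by $K$. It vanishes to the least possible order at its zeros, and this leaves a short list of candidates.

At each zero of $h$, the Weyl chamber of $F$ gives a covering of $\CC$ by discs. The first Fourier--Jacobi coefficient is supported on the centers of the largest discs, where it has constant absolute value. Its expansions at two zeros of $h$ are Fourier transforms of each other, which nearly determines it. The uncertainty principle then shows that there is too little room between the largest discs for the higher coefficients to vary.

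\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:Weyl} treats $0$-dimensional cusps. The boundary values are determined in Section \ref{sec:boundary}. In Section \ref{sec:construction} we prove Theorem \ref{MTH:criterion} and construct the forms. Section \ref{sec:classification} shows that the list is complete. Section \ref{sec:final} separates the conjugacy classes and proves the last assertion of Theorem \ref{MTH}.

\section{Preliminaries}\label{sec:prelim}

In this section we recall the facts about Hermitian modular forms and theta functions that we need.

\subsection{Hermitian modular forms}
Let $F$ be a nonzero modular form of weight $1$ on a lattice $M$ of signature $(4,2)$. By \cite[Theorem 2.1]{WW23} and its proof, $M$ has Witt index $2$. Moreover, if $F$ vanishes on a rational quadratic divisor, then the zero is simple and the corresponding reflection sends $F$ to $-F$. We call these divisors the \emph{mirrors} of $F$. By the congruence subgroup property \cite{Kne79}, $F$ is invariant under a congruence subgroup of the spin group.

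Let $\cO$ be the ring of integers of $K$, and put $\ee(t)=e^{2\pi it}$. The space $M\otimes\QQ$ is similar to $2U\oplus K$. The symmetric domain consists of the complex $2\times2$ matrices $Z$ for which $Y=(Z-Z^*)/2i$ is positive definite. We denote the diagonal entries of $Z$ by $\tau,\omega$, and write $q=\ee(\tau)$ and $Z[v]=v^*Zv$. Since $F$ has singular weight,
\[
F(Z)=\sum_{v=(x,y)}\mu(v)\,\ee(Z[v]),
\]
where $v\in\CC^2$ is taken up to scalars of modulus one. We call $|y|^2$ the \emph{height} of $v$ and $x/y$ its \emph{slope}. The terms of height zero form the \emph{boundary value} $h(\tau)$. We can always choose coordinates in which $h\neq0$, and we do so.

We freely use linear and antilinear changes of the variable $v$, and carry the rational structure along. A \emph{translation} $Z\mapsto Z+B$ multiplies $\mu(v)$ by $\ee(B[v])$. Put $e_1=(1,0)$. The \emph{Heisenberg group} is generated by the shears $(x,y)\mapsto(x+\lambda y,y)$ and the translations with $B[e_1]=0$.

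\subsection{Fourier--Jacobi coefficients}
For $m>0$ put $\mu_m(x)=\mu(x,\sqrt m)$. The Fourier--Jacobi coefficients of $F$ are theta functions. So $\mu_m$ is \emph{periodic}: it is supported on a lattice and invariant under a sublattice of finite index. The group $\SL_2$ that acts on $\tau$ normalizes the Heisenberg group, and it acts on the $\mu_m$ by the Weil representation. This action preserves the mean value of $|\mu_m|^2$.

The map $\tau\mapsto\tau+b$ multiplies $\mu_m$ by $\ee(b|x|^2)$. Up to a rotation of $x$ and a constant independent of $m$, the map $\tau\mapsto-1/N\tau$ acts as the Fourier transform $\cF$ with kernel $\ee(2\im(\bar xx')/\sqrt N)$. It is an involution. If $N=k^2N_1$ with $N_1$ squarefree, we write $T$ for the action of $\tau\mapsto\tau+1/k$.

A lattice $L\subset\CC$ is \emph{integral} if $|x|^2\in\ZZ$ on $L$. We write $L=[a,b,c]$ if its norm form is $aX^2+bXY+cY^2$. If the discriminant is $-D$, then the dual lattice with respect to $\cF$ is $L^\#=\sqrt{N/D}\,L$.

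For a periodic function $f$, let $\nu(f)$ be the average number of points of its support per area $\sqrt N/2$. The uncertainty principle for finite abelian groups (see \cite{DS89}) takes the following form.

\begin{lemma}\label{lem:UP}
If $f\ne0$ is periodic, then $\nu(f)\nu(\cF f)\geq1$. Equality holds only if $f$ is a multiple of a character restricted to a coset of a lattice.
\end{lemma}

\section{Fourier expansions of special modular forms}\label{sec:Weyl}

In this section we assume that $\mu(0)=0$. We rescale $x$, $y$ and $F$ so that $h=q+\cdots$ and the least positive height in the support of $\mu$ is $1$.

To a vector $r=(x_0,y_0)$ of height $m>0$ and slope $c$ we attach the disc with center $c$ and radius $m^{-1/2}$. We also attach to it
\[
Q_r(x,y)=|x-cy|^2-\frac{|y|^2}{m},\qquad
s_r(x,y)=\Big(x_0\bar x+\frac{1-|x_0|^2}{\bar y_0}\,\bar y,\ \ y_0\bar x-\frac{\bar x_0y_0}{\bar y_0}\,\bar y\Big).
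\]
The map $s_r$ exchanges $e_1$ and $r$, and it acts on slopes as the inversion in the boundary of the disc. It satisfies
\begin{equation}\label{eq:sr}
Z[s_rv]-Z[v]=Q_r(v)\,(Z[r]-Z[e_1]).
\end{equation}

\begin{definition}
We call $F$ a \emph{Weyl sum} if there is a set of vectors $r$, called \emph{walls}, with the following properties.
\begin{enumerate}
\item The \emph{phase} $\xi_r=-\mu(r)$ has modulus one, and for all $v$ in the support of $\mu$,
\begin{equation}\label{eq:wall}
Q_r(v)\in\ZZ,\qquad \mu(s_rv)=-\xi_r^{\,Q_r(v)}\mu(v).
\end{equation}
\item Distinct walls satisfy $|c-c'|^2\geq1/m+1/m'$.
\item The closed discs form a locally finite covering of $\CC$.
\end{enumerate}
\end{definition}

By \eqref{eq:sr} and \eqref{eq:wall}, a Weyl sum vanishes wherever $\xi_r\ee(Z[r]-Z[e_1])=1$.

We identify the positive definite $Y$, up to scaling, with points of hyperbolic $3$-space. Its ideal points are the slopes. Let $W$ be a discrete group generated by the linear parts of reflections in mirrors $\tr(RZ)=b$, and let $P$ be a chamber. We make two remarks about a vector $v$ in the support.

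First, some image of $v$ under $W$ has its slope in the closure of $P$. Indeed, take an image that minimizes $Y[v]$ for a fixed $Y$ inside $P$.

Second, the slope of $v$ does not lie on a reflecting circle. Otherwise the term of $v$ could not cancel on the mirror.

For a Weyl sum, the reflections $s_r$ preserve the support and therefore generate a discrete group $W$. By (2) and the integrality of $Q_r$, the hemispheres over the discs meet at angles $\pi/n$ or not at all. So they bound a chamber $P$. By (3) and the two remarks, the support of $\mu$ lies in $W\cdot\CC e_1$. On each chamber $wP$, the vector $we_1$ minimizes $Y[v]$ over the support.

For automorphic products on $U\oplus L$, the next statement is the usual computation of the sum side of a denominator identity; see \cite[Example 13.7]{Bor98}, \cite{Sch04} and \cite[Section 5.1]{SWW26}. We derive it from the divisor alone.

\begin{proposition}\label{prop:Weyl}
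If $F$ is special, then it is a Weyl sum. Moreover:
\begin{enumerate}
\item All exponents of $h$ are integers.
\item The support $\Sigma$ of $\mu_1$ is the set of centers of the walls of height $1$. So $|\mu_1|=1$ on $\Sigma$, and $|c-c'|^2\in\ZZ_{\geq2}$ for distinct $c,c'\in\Sigma$.
\item A wall of height $m>1$ with center $c$ is \emph{admissible}, which means that
\[
|c-\lambda|^2-1/m\in\ZZ_{\geq1}\quad\text{and}\quad m(|c-\lambda|^2-1)\in\ZZ\qquad\text{for all }\lambda\in\Sigma.
\]
\item If $v$ lies in the support, has height $m>0$ and is not a wall, then there is a wall $r$ such that $r$ and $s_rv$ both have height less than $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
The mirrors have bounded discriminant. Hence, when $\det Y$ is large, every zero of $F$ lies on a mirror of the form $\tr(RZ)=b$. The planes $\tr(RY)=0$ are locally finite. Let $W$ be the group generated by the reflections in them.

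Fix $Y_0$, and let $F_0$ be the finite sum of those terms of $F$ for which $Y_0[v]$ is minimal. After multiplication by a scalar depending on $t$, the function $F(Z+itY_0)$ tends to $F_0(Z)$ as $t\to\infty$. By Hurwitz's theorem, the divisor of $F_0$ is the reduced union of the mirrors with $\tr(RY_0)=0$.

It follows that $F_0$ is a single term if $Y_0$ is inside a chamber. If $Y_0$ is a generic point of a face, then these mirrors are parallel. They are equally spaced, since the reflection in each of them permutes them. So $F_0$ has exactly two terms.

Let $v_0$ be the minimal vector of a chamber $P$. Suppose that the slope of a vector $v$ in the support lies in the closure of $P$. The semidefinite form with kernel $\CC v$ satisfies $Y[v_0]\leq Y[v]=0$, so $v\in\CC v_0$. Thus $W$ is transitive on the lines that meet the support, and we may choose $P$ with $v_0=e_1$.

Let $r$ be the minimal vector beyond a face of $P$. The face lies on $Y[r]=Y[e_1]$, which is the hemisphere over the disc of $r$. The corresponding mirrors are $Z[r]-Z[e_1]=-\beta$, for all real $\beta$ with $\ee(\beta)=\xi_r$. Anti-invariance under the reflection in such a mirror says that $\mu(s_rv)=-\ee(\beta Q_r(v))\mu(v)$. As $\beta$ may be changed by $1$, we obtain \eqref{eq:wall}. Condition (2) of the definition says that $P$ has no obtuse angles.

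Statements (1) and (3) follow from the integrality of the $Q_r$ and this condition. The top of a hemisphere of radius $1$ lies under no other hemisphere, which gives (2). By (3), the centers of the walls form a discrete set, so the discs are locally finite.

The slopes of the support are dense, because the support is invariant under a congruence subgroup of $\SL_2(\cO)$. Each finite one lies in the open disc of a wall. Hence the closed discs cover $\CC$.

Finally, let the slope of $v$ lie in the open disc of a wall $r$ of height $m'$. Then $Q_r(v)\leq-1$, so $m'\leq m$, with equality only if $v=r$. The height of $s_rv$ is $m+m'Q_r(v)<m$. This proves (4).
\end{proof}

\section{Boundary values}\label{sec:boundary}

Let $F$ be special of weight $1$. In this section we determine its boundary value $h$.

\subsection{Pairs of cusps}
No mirror contains the $1$-dimensional cusp in its closure, since $h\neq0$. So $F(\operatorname{diag}(\tau,\omega))\neq0$ when $\tau$ lies in a compact set and $\im\omega$ is large. By Hurwitz's theorem, $h$ has no zeros in $\HH$. The valence formula then says that the order of $h|\gamma$ at $\infty$, averaged over $\gamma\in\SL_2(\ZZ)$, equals $1/12$.

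A \emph{zero} of $h$ will mean a cusp at which $h$ vanishes. We represent it by the first column $u$ of a matrix $g\in\SL_2(\RR)$ for which $h|g$ has leading exponent $1$. By Proposition \ref{prop:Weyl}(1), the rational unipotent matrix $T_u=g\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)g^{-1}$ fixes $h$. For two distinct zeros we put
\[
N(u,u')=\det(u,u')^2.
\]

Fix such a pair and put $N=N(u,u')$. We move it to $(\infty,0)$, so that the expansions at $u$ and $u'$ are related by $\cF$. Using the Heisenberg group, we arrange that the supports $\Sigma$ of $\mu_1$ and $\Sigma'$ of $\cF\mu_1$ both contain $0$. By Proposition \ref{prop:Weyl}(2), they lie in maximal integral lattices $\fa$ and $\fa'$. The function $\mu_1$ is then invariant under $\fa'^\#$, and $\cF\mu_1$ is invariant under $\fa^\#$. So
\begin{equation}\label{eq:sandwich}
\fa'^\#\subset\Sigma\subset\fa,\qquad \fa^\#\subset\Sigma'\subset\fa'.
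\end{equation}
The norm form of $\fa$ is $n$ times a primitive form of discriminant $d$, where $n$ is a product of distinct inert primes. Since $\fa^\#$ is integral,
\begin{equation}\label{eq:divides}
N(u,u')\in nd\,\ZZ.
\end{equation}

\subsection{The level}
Let $\psi(N)$ be the index of $\Gamma_0(N)$ in $\SL_2(\ZZ)$. We call the orbits of $\Gamma_1(N)$ on $\mathbb P^1(\ZZ/N\ZZ)$ \emph{classes}. The size of a class is the width of its cusps for $\Gamma_0(N)$. The number of classes is $\sigma(N)\psi(N)$, where $\sigma$ is multiplicative and
\[
\sigma(p^{2j})=p^{-j},\qquad \sigma(p^{2j+1})=\frac{2p^{-j}}{p+1}.
\]

\begin{lemma}\label{lem:level}
Let $N$ be the greatest common divisor of all the $N(u,u')$. Then $d\mid N$, and after conjugation the following hold.
\begin{enumerate}
\item The form $h$ lies in $M_1(\Gamma_1(N))$, and every $T_u$ lies in $\Gamma_0(N)$.
\item If the valence formula is scaled to have total $\psi(N)/12$, then each class contributes at most $1$. In particular, $\sigma(N)\geq1/12$.
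\item The form $h$ is a sum of Hecke eigenforms whose eigenvalues vanish at almost all primes inert in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each prime $p$, choose a pair $u,u'$ for which $N(u,u')$ has minimal valuation. The adelic closure of the stabilizer of $h$ contains the $p$-components of $T_u$ and $T_{u'}$. They topologically generate a conjugate of the local group $\Gamma_1(N)$.

Any other zero is $au+bu'$, where $a^2$ and $b^2$ are $p$-integral by minimality. Its unipotent matrix therefore lies in the corresponding conjugate of $\Gamma_0(N)$. By strong approximation, one element of $\mathrm{GL}_2^+(\QQ)$ moves all these local groups to standard position. This proves (1). The order of $h$ at a zero $u$ is the reciprocal of the width of $T_u$, so (2) follows.

Let $\ell$ be a sufficiently large inert prime, and let $m$ have odd valuation at $\ell$. On the supports of $\mu_m$ and $\cF\mu_m$, the number $|x|^2$ is $\ell$-integral and has odd valuation. So both supports lie in an $\ell$-adic lattice that is strictly smaller than its dual. This forces $\mu_m=0$.

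Write $h=\sum a_mq^m$ at a zero. By \eqref{eq:wall}, $|\mu_m(\sqrt m\,c)|=|a_m|$ for $c\in\Sigma$, so $a_m=0$. Hence the image of $h$ under the Hecke operator at $\ell$ is a series in $q^\ell$. It has level prime to $\ell$, so it vanishes.
\end{proof}

\subsection{The list}
From now on we assume that $d\neq-3,-4$. We write $\theta_L=\sum_{x\in L}q^{|x|^2}$.

\begin{proposition}\label{prop:h}
Up to conjugation, one of the following holds.
\begin{enumerate}
\item $h$ is $\eta(\tau)\eta(23\tau)$, $\eta(2\tau)\eta(22\tau)$, $\eta(3\tau)\eta(21\tau)$, $\eta(4\tau)\eta(20\tau)$ or $\eta(8\tau)\eta(16\tau)$, and $d$ is $-23$, $-11$, $-7$, $-20$ or $-8$, respectively.
\item $(d,N)$ is $(-15,15)$, $(-15,30)$, $(-20,20)$ or $(-24,24)$. In each case $h$ is unique, and it has two zeros with $N(u,u')=N$.
\item $h=\theta_\cO(\tau)-\theta_\cO(p\tau)$, where $(d,p)=(-7,2)$ or $(-8,3)$.
\item $d=-8$ and $N\mid32$, and $h$ is an Eisenstein series with $N(\infty,0)=N$.
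\end{enumerate}
\end{proposition}

\begin{proof}
The pairs with $d\mid N$ and $\sigma(N)>1/12$ are as follows.
\[
\begin{array}{c|l||c|l}
d&N&d&N\\ \hline
-7&7,14,21,28,49,98&-19&19\\
-8&8,16,24,32,40,48,64,72&-20&20,40,100\\
-11&11,22,121&-24&24,48,72\\
-15&15,30,45,75&-40&40
\end{array}
\]

\emph{Cusp forms.} Suppose that $h$ is a cusp form. By Lemma \ref{lem:level}(3), it comes from ray class characters of $K$ that are not invariant under complex conjugation. The norms of their conductors divide $N/d$.

For the pairs in the table, the only such characters are the cubic characters modulo the square of a prime above $3$, with $(d,N)=(-8,72)$. Their nebentypus has conductor divisible by $9$. So the eight classes whose denominators are exactly divisible by $3$ contribute at most $1/3$ each. The total is then less than $12=\psi(72)/12$, which is impossible.

Hence $\sigma(N)=1/12$, that is,
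\[
N\in\{23,33,35,42,44,56,60,63,80,96,108,128,144,243\},
\]
and the bound on the order of $h$ is attained at every cusp. Write $N=k^2N_1$ with $N_1$ squarefree, and let $t$ be the number of divisors of $N_1$. Comparing divisors, we find $h=\prod_{e\mid N_1}\eta(ek\tau)^{2/t}$.

The coefficients of $h$ have bounded denominators, and a power of $h$ has integral coefficients. So $h$ has integral coefficients, and $t\leq2$. Apart from (1), this leaves $\eta(4\tau)\eta(20\tau)$ with $d=-8,-40$ and $\eta(12\tau)^2$ with $d=-8,-24$. These are newforms (see \cite{Mar96}). They have nonzero coefficients at the inert primes $29$ and $13$, respectively, so they do not have complex multiplication by $K$.

\emph{Eisenstein series.} Now suppose that $h$ is not a cusp form, so that $(d,N)$ is in the table. The cuspidal part of $h$ is fixed by every $T_u$ and vanishes at every cusp. It is therefore divisible by $h$, and so it is zero.

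Thus $h$ is an Eisenstein series for the representation of $\SL_2$ induced from the quadratic character $\chi$ of $K$. In particular, the vanishing of its constant term depends only on the class of the cusp. Let $s$ be the number of classes at which the constant term is nonzero.

Classes that are irregular for the $2$-part of $\chi$ are zeros, and they contribute at most $1/2$. They make up one third of all classes if $(v_2(d),v_2(N))=(2,2)$ or $(3,4)$, and one half if it is $(3,3)$. Lemma \ref{lem:level}(2) now gives $s\leq2$ throughout the table, except that $s\leq3$ for $N=16,49$ and $s\leq4$ for $N=32,64$.

By the functional equation of Eisenstein series, the vector of constant terms is an eigenvector of $\bigotimes_pM_p$. Here $M_p$ is the unitary intertwining operator of the local principal series; see \cite{LL79}. It is a scalar if $p$ splits.

If $p\mid d$, then the kernel of $M_p$ is a multiple of $\chi_p(a-b)|a-b|_p^{-1}$. So $M_p$ sends the characteristic function of $\ZZ_p$ to a multiple of $\chi_p(a)|a|_p^{-1}$, restricted to $|a|_p\geq|d|_p^{-1}$. In the orthonormal basis given by the regular classes, its diagonal therefore vanishes, and its entries have modulus at most $p^{-v_p(N/d)/2}$.

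For $N=49$ the entries have modulus at most $7^{-1/2}$, so no eigenvector has $s\leq3$.

For $N=64$ the classes fall into three groups of four. The entries vanish within a group and have modulus $8^{-1/2}$ otherwise. A tripartite graph on four vertices has spectral radius less than $\sqrt8$, so no eigenvector has $s\leq4$.

If $d=-8$ and $N\mid32$, then the pair of zeros chosen at $p=2$ in Lemma \ref{lem:level} lies in the classes of $\infty$ and $0$. This is case (4).

In all remaining cases $s\le2$. Since the diagonal vanishes, $s=2$ and some entry has modulus $1$. Hence $N/d$ is prime to $d$. The pairs $(-7,7)$, $(-7,21)$, $(-8,40)$, $(-11,11)$, $(-11,22)$, $(-19,19)$ and $(-40,40)$ allow only $s\leq1$. We are left with the pairs in (2), and with $(-7,14)$, $(-7,28)$ and $(-8,24)$.

Either class in the support determines the other, and hence determines $h$. The regular classes are permuted transitively by elements normalizing $\Gamma_0(N)$, so $h$ is unique up to conjugation. For the last three pairs it is the form in (3). In case (2) the bound $s\le2$ is attained, so the zeros at regular classes are simple. Two of them are exchanged by the Fricke involution.
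\end{proof}

\section{Construction of special modular forms}\label{sec:construction}

In this section we prove Theorem \ref{MTH:criterion} and use it to construct the forms in Table \ref{tab:main}.

\subsection{Proof of Theorem \ref{MTH:criterion}}
We have shown that the conditions are necessary. Assume that they hold. For $a,b\in K$ and $\omega\in\HH$, the function
\[
f(\tau)=\sum_v\mu(v)\,\ee\big(|x+ay|^2\tau+2\re(bx\bar y)+|y|^2\omega\big)
\]
is a modular form of weight $1$. It is the restriction of $F$ to a curve. Suppose that $f\neq0$. We show that all its zeros lie on mirrors.

Consider a zero of $h$. We may take it to be $\infty$, at the cost of changing $a$, $b$ and $\re\omega$. As $t$ increases from $0$ to $\infty$, the forms $t|x+ay|^2+|y|^2$ trace a geodesic that starts in $P$. It passes through a minimal gallery of chambers, with minimal vectors $v_0=e_1,v_1,\dots,v_n$.

Write $v_j=(x_j,y_j)$ and $n_j=|x_j+ay_j|^2$. Then $n_j$ strictly decreases and $|y_j|^2$ strictly increases. The gallery is finite because the $n_j$ lie in a discrete set. The order of $f$ at the cusp is at least the last value of $n_j$.

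The mirrors of the $j$-th face meet our curve where
\[
\ee\big((n_j-n_{j-1})\tau+(|y_j|^2-|y_{j-1}|^2)\omega\big)
\]
equals a certain number of modulus one. This gives $n_{j-1}-n_j$ points $\tau\in\HH$ per unit length of $\re\tau$. Summing over $j$ and adding the order of $f$ at the cusp, we account for at least $n_0$ zeros of $f$. The number $n_0$ is the order of $h$ at the cusp.

Different zeros of $h$ give different mirrors, since a mirror through two of them would contain the $1$-dimensional cusp. The order of $f$ at a point is at least the number of mirrors through that point. The forms $f$ and $h$ have the same weight, and $h$ has no zeros in $\HH$. By the valence formula, we have found all the zeros of $f$.

Now suppose that a component $D$ of the divisor of $F$ is not a mirror. Each point of the domain lies on exactly one curve as above with $a,b\in\CC$. Consider a point of $D$ that lies on no mirror. If $F$ did not vanish identically on the curve through it, then by Hurwitz's theorem a nearby curve with $a,b\in K$ would contain an isolated zero off the mirrors. So $D$ is tangent to these curves at its generic points.

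Since $h$ has no zeros, $D$ is not a union of lines in the direction of $\omega$. Hence it is locally a graph $\omega=G(\tau,z_1,z_2)$, where $z_1,z_2$ are the off-diagonal entries of $Z$. Tangency means that
\[
G_\tau+aG_{z_1}+\bar aG_{z_2}=|a|^2,\qquad\text{where}\quad a=\frac{z_1-\bar z_2}{\tau-\bar\tau}.
\]
Applying $\partial^2/\partial\bar z_1\partial\bar z_2$ kills the left side but not the right side. This is a contradiction. \qed

\subsection{The forms}\label{subsec:models}
Let $g$ be an element of Conway's group with cycle shape $\prod k^{b_k}$ and fixed lattice $\Lambda^g$ of rank $2$. By \cite{WW25}, the twisted denominator $\Phi_g$ is a singular automorphic product on a lattice $U(N_g)\oplus U\oplus\Lambda^g$. It has the boundary value $\prod\eta(k\tau)^{b_k}$.

The eight shapes marked $\Phi_g$ in Table \ref{tab:main} occur in Conway's group \cite{Kon85}. Lemma \ref{lem:level}(3) determines their fields, except for $3^121^1$, where $\det\Lambda^g=63$. This gives eight of the forms.

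The other ten are Hermitian theta series $\frac12\sum_v\varphi(v)\ee(Z[v])$, and we name each by its function $\varphi$. Put
\[
\varphi^\wedge(x,y)=\varphi(x,y)-\varphi(\bar y,\bar x),
\]
and let $\delta_x$ be the characteristic function of $x+2\cO$.

For $d=-8$, put $\pi=\sqrt{-2}$, $\eps=1+\pi$ and $\gamma_x(a+b\pi)=i^{ab}\delta_x(a+b\pi)$. Define
\begin{align*}
\sA_1&=\big((\delta_1-\delta_\eps)\otimes(\delta_0+\delta_\pi)\big)^\wedge,\qquad
\sA_2=\big((\delta_1-\delta_\eps)\otimes(\delta_0+\delta_\eps)\big)^\wedge,\\
\sB_{\zeta,\kappa}&=\gamma_1\otimes(\delta_0-\delta_1+\kappa\delta_\pi-\kappa\delta_\eps)+\zeta\,\gamma_\eps\otimes(\delta_1+\delta_\pi-\kappa\delta_0-\kappa\delta_\eps),
\end{align*}
where $\zeta,\kappa\in\{0,\pm1,\pm i\}$.

For $d=-11$, put $\varpi=(1+\sqrt{-11})/2$ and define
\[
\sC_1=\big((\delta_0+\delta_1)\otimes(\delta_0+\delta_{\bar\varpi})\big)^\wedge,\qquad
\sC_2=\big((\delta_1-\delta_\varpi)\otimes1_{\sqrt2\cO}\big)^\wedge.
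\]

For $d=-20$, put $\iota=\sqrt{-5}$, $\mathfrak p=(2,1+\iota)$, $\alpha=(1+\iota)/\sqrt2$ and $\mathfrak b=\ZZ\alpha+\ZZ\bar\alpha=[2,2,3]$. Let $\rho=\delta_1-\delta_\iota$ and $\rho'=1_{\alpha+2\mathfrak b}-1_{\bar\alpha+2\mathfrak b}$. For $\kappa\in\{0,\pm1\}$ define
\[
\sD_\kappa=\rho\otimes1_\cO+\kappa\,\rho'\otimes(-1)^{|y|^2}1_{\mathfrak b},\qquad
\sE=\begin{pmatrix}0&-1&1&0\\1&i&1&-i\\-1&-1&-i&i\\0&-i&i&0\end{pmatrix}^{\!\wedge}.
\]
The matrix is a function on $\cO/2\cO\times\mathfrak b/2\mathfrak b$. Its rows are $x=0,1,\iota,1+\iota$, and its columns are $y=0,\alpha,\bar\alpha,\sqrt2$.

There are three conjugations among the forms $\sB_{\zeta,\kappa}$.
\begin{itemize}
\item Multiplication by $\ee(|x|^2/8)$ changes $\zeta$ to $i\zeta$.
\item Multiplication by $\ee(\im(\bar xy)/\sqrt8)$ changes $(\zeta,\kappa)$ to $(-\zeta,-\kappa)$.
\item The operator $\cF T\cF$ with $N=32$, acting on $y$, sends $f(y)$ to a multiple of $f(y+1)-if(y+\eps)$. It takes $\sB_{\zeta,i}$ to a multiple of $\sB_{i\zeta,0}$.
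\end{itemize}
So every $\sB_{\zeta,\kappa}$ is conjugate to one with $\zeta\in\{0,1\}$ and $\kappa\in\{1,i\}$, and also to one with $\zeta,\kappa\in\{0,1\}$. Similarly, multiplication by $\ee(|x|^2/4)$ exchanges $\sD_1$ and $\sD_{-1}$ up to a scalar.

\begin{proposition}\label{prop:exist}
All these theta series are special.
\end{proposition}

\begin{proof}
Their boundary values are classical binary theta series, equal to the eta quotients in Table \ref{tab:main}. We first show that they are Weyl sums at $\infty$. In the following table, $\Sigma$ is a coset of a lattice $L$, and $\kappa^4=1$. The walls are the vectors listed and their images under $x\mapsto-x$ and the shears by $L$.
\[
\renewcommand\arraystretch{1.2}
\begin{array}{c|c|l}
\varphi&\Sigma&\text{walls}\\ \hline
\sA_1&\pi\cO&(0,1),\ (\eps,\pi)\\
\sA_2&2\ZZ+\eps\ZZ&(0,1),\ (2\pi-1,2\pi)\\
\sB_{0,\kappa}&1+2\cO&(1,1),\ (1,\pi),\ (1+2\pi,2),\ (2\pi-3,2\pi)\\
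\sB_{1,\kappa}&1+\pi\cO&(1,1),\ (1,\pi)\\
\sC_1&2\ZZ+\varpi\ZZ&(0,1),\ (2+\varpi,2),\ (\sqrt{-11}-1,\sqrt{-11}),\ (3\varpi-6,2\sqrt{-11})\\
\sC_2&\sqrt2\,\cO&(0,1),\ (\varpi,\sqrt2),\ (3\varpi-6,\sqrt{-22})\\
\sD_0&1+\mathfrak p&(1,1),\ (1,\iota),\ (\iota,2),\ (\iota\pm4,2\iota)\\
\sD_1&1+\mathfrak p&(1,1),\ (1,\iota),\ (\alpha,\sqrt2),\ (\bar\alpha,\sqrt2)\\
\sE&\mathfrak b&(0,1)
\end{array}
\]
In each row the discs satisfy condition (2) and cover a fundamental cell of $L$.

A shear by $L$ acts on $\varphi$ as a translation, as follows.
\begin{itemize}
\item It fixes $\sA_j$ and $\sC_j$.
\item The shear by $2\lambda$ multiplies $\sB_{\zeta,\kappa}$ by $\ee(\im(\bar x\lambda y)/\sqrt8)$. The shear by $\pi$ multiplies $\sB_{1,\kappa}$ by $\ee(|y|^2/2+\re(x\bar y)/4)$.
\item The shear by $2$ fixes $\sD_\kappa$, and the shear by $1+\iota$ multiplies it by $(-1)^{|y|^2}$.
\item Write $x\bar y=a\alpha+b\bar\alpha$. The shears by $\alpha$ and $\bar\alpha$ multiply $\sE$ by $(-1)^b$ and $i^{|y|^2}(-1)^{a+b}$.
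\end{itemize}
So it suffices to check \eqref{eq:wall} for the listed walls. We substitute the formula for $s_r$ into $\varphi$, working modulo $2$, or modulo $4$ in the argument of $\gamma_x$. In every case $Q_r$ is integral on the support.

If $\varphi(r)=-1$, then $\varphi\circ s_r=-\varphi$. If $\varphi(r)=1$, then $\varphi\circ s_r=\varphi$ and $Q_r$ is odd on the support. The only other case is the wall $r=(1,\pi)$ of $\sB_{\zeta,\kappa}$. Here $\xi_r=-\kappa$ and $s_r(x,y)=(\bar x,\pi\bar x+\bar y)$. This map exchanges the classes whose coefficient does not involve $\kappa$ with those whose coefficient does. On the former $Q_r\equiv1\pmod4$ and $\varphi\circ s_r=\kappa\varphi$, while on the latter $Q_r\equiv3\pmod4$. This proves \eqref{eq:wall}.

It remains to treat the other zeros of $h$. Take $N=32,128,44,80,80$ for $\sA,\sB,\sC,\sD,\sE$, respectively. The group $\Gamma_0(N)$ acts on each $\varphi$ by scalars, and $\cF$, acting on $x$, fixes $\varphi$. The zeros of $h$ form one orbit under the group generated by $\Gamma_0(N)$, $\cF$ and $T$, with $T^2$ in place of $T$ for $\sA_j$.

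Up to scalars, $T$ permutes the forms $\sB_{\zeta,\kappa}$, and also the forms $\sD_\kappa$. It acts on $\sC_j$ like an element of the Heisenberg group, and so does $T^2$ on $\sA_j$.

Finally, up to the Heisenberg group and a scalar, $T\sE$ has the same $h$ and $\mu_1$ as the mirror image $\sE(\bar x,\bar y)$. Both are Weyl sums whose walls all have height $1$, so they coincide.

Hence each of our forms is a Weyl sum at every zero of $h$, and Theorem \ref{MTH:criterion} applies.
\end{proof}

\section{Classification of special modular forms}\label{sec:classification}

Let $F$ be special of weight $1$, with $d\neq-3,-4$. We show that there are at most $18$ possibilities for $F$. In each case we fix two zeros of $h$, put $N=N(u,u')$, and use the notation of \eqref{eq:sandwich}.

\subsection{A uniqueness principle}
Suppose that $\Sigma$ and $\Sigma'$ contain cosets of a lattice $L$ of discriminant $-N$. Let $n_m$ be the number of classes modulo $L$ of centers that are admissible of height $m$ with respect to such a coset.

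\begin{lemma}\label{lem:gap}
Let $F$ and $\tilde F$ be special forms with the same $h$, and suppose that $\mu_k=\tilde\mu_k$ for all $k<m$, where $m>1$. If $n_m<m$, then $\mu_m=\tilde\mu_m$.
\end{lemma}

\begin{proof}
At both cusps, the two forms have the same walls and phases in heights below $m$. By Proposition \ref{prop:Weyl}(4), the difference $f=\mu_m-\tilde\mu_m$ is supported on points $\sqrt m\,c$ with $c$ admissible. The same holds for $\cF f$. So $\nu(f)$ and $\nu(\cF f)$ are at most $n_m/m<1$, and $f=0$ by Lemma \ref{lem:UP}.
\end{proof}

Take the coset to be $L$. An admissible center $c$ satisfies $2\re(c\bar L)\subset\ZZ$, and its height is determined by $|c|^2$ modulo $1$. So $n_m$ is found by listing the points of the dual lattice in a Voronoi cell of $L$. For the lattices below we have $n_m\leq8$ for all $m$. The pairs $(m,n_m)$ with $m\leq8$ and $n_m\ne0$ are as follows.
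\[
\renewcommand\arraystretch{1.2}
\begin{array}{c|l||c|l}
L&(m,n_m)&L&(m,n_m)\\ \hline
{[2,1,3]}&\text{none}&[3,3,6]&(3,2)\\
{[2,0,3]}&(4,1)&[3,0,6]&(2,1),(4,1),(8,6)\\
{[2,2,4]}&(7,2)&[2,0,10]&(2,1),(\frac52,2),(8,2)\\
{[2,0,4]}&(2,1),(8,2)&[2,2,6]&(2,2)\\
{[3,2,3]}&(8,2)&[4,4,6]&(\frac54,2),(2,2),(4,2),(5,2)\\
{[3,2,4]}&(4,1)&[4,0,8]&(2,2),(4,2),(8,6)
\end{array}
\]
For $L=[2,1,2]$ and $[2,2,3]$, the unit discs cover $\CC$ and there are no admissible centers.

For $L=[4,4,6]$, the centers of height $5/4$ form chains in which neighbors have squared distance $6/5<2/m$. So at most half of them are centers of walls. No other vectors in the support have this height, and $\mu_{5/4}=0$ by Lemma \ref{lem:UP}.

We conclude that \emph{$F$ is determined by $h$ and $\mu_1$, except for the lattices $[2,2,6]$, $[4,4,6]$ and $[4,0,8]$, where it is determined by $h$, $\mu_1$ and $\mu_2$}.

We say that $\mu_1$ has \emph{type $L$} if it is a multiple of a character on a coset of $L$. The Heisenberg group then normalizes it to $-1_L$. No two points of $\Sigma$ have distance $1$, so Lemma \ref{lem:UP} has the following consequence.

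\begin{lemma}\label{lem:half}
If $\fa$ and $\fa'$ are isometric to $\cO$, then $N\geq4|d|$. If $N=4|d|$, then $\mu_1$ has type $L$ for a sublattice $L\subset\cO$ of index $2$ with $1\notin L$.
\end{lemma}

Suppose that $2$ does not split, that $N/d$ is a power of $2$ up to sign, and that $m$ is a power of $2$. By \eqref{eq:wall}, the supports of $\mu_m$ and $\cF\mu_m$ then lie in the maximal integral lattice $\fa_m$ containing $\sqrt m\,\fa$. So $\mu_m$ is a function on $\fa_m/\fa_m^\#$. We use this without further comment.

\subsection{Eisenstein boundary values}
We go through cases (2)--(4) of Proposition \ref{prop:h}.

\begin{enumerate}
\item Let $N=|d|\in\{15,20,24\}$. By \eqref{eq:sandwich}, $\mu_1$ has type $\fa$. This lattice does not represent $1$, so it is $[2,1,2]$, $[2,2,3]$ or $[2,0,3]$. Hence $F$ is unique.

\item Let $(d,N)=(-15,30)$. Then $\fa/\fa'^\#$ has order $2$, and exactly one of $\fa,\fa'$ is principal, say $\fa'$. So $\Sigma'=\fa^\#$, and $\mu_1$ has type $\fa=[2,1,2]$. The mean value of $|\mu_1|^2$ is the same at both cusps. Hence the leading coefficients of $h$ determine which cusp carries the denser lattice, and $F$ is unique.

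\item Let $d=-7$ and $h=\theta_\cO(\tau)-\theta_\cO(2\tau)$. We have $N(\infty,1/2)=28$. By Lemma \ref{lem:half}, $\mu_1$ has type $[2,2,4]$, and $F$ is unique.

\item Let $d=-8$ and $h=\theta_\cO(\tau)-\theta_\cO(3\tau)$. We have $N(\infty,1/3)=72$ and $N(\infty,1/2)=48$. So $\Sigma\subset\cO$ is invariant under ideals of norms $9$ and $6$. It must be a single coset of an ideal of norm $3$. The same holds at $1/3$, by the Atkin--Lehner symmetry of $h$. By Lemma \ref{lem:UP} with $N=72$, $\mu_1$ has type $[3,0,6]$, and $F$ is unique.

\item Let $d=-8$ and $N\mid32$. By Lemma \ref{lem:half}, $N=32$ and $\mu_1$ has type $[2,0,4]$ or $[3,2,3]$.

The Eisenstein series in question are the theta series of functions on $\cO/2\cO$. As $h$ vanishes at $\infty$ and $0$, it is the theta series of a multiple of
\[
f_\lambda=\delta_1+\lambda\delta_\eps-(1+\lambda)\delta_\pi.
\]
This function is fixed by $\cF$, and $h$ must vanish at four of the eight cusps of $\Gamma_0(32)$. So it vanishes at $1/4$, $1/2$ or $3/4$, which gives $\lambda=-i$, $-1$ or $i$.

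For $\lambda=-1$ we obtain $\sA_1$ and $\sA_2$.

The cases $\lambda=\pm i$ are exchanged by $T^{\pm1}$. Here $h$ has a nonzero coefficient at $q^2$. For the type $[3,2,3]$ we would get $\nu(\mu_2)=\nu(\cF\mu_2)=1/2$, which is impossible. So there is at most one $F$ with this boundary value.

This form is again $\sA_2$. Indeed, apply $\cF T$ to $\sA_2$ in the variable $x$ and restrict to $x=0$. The result is a multiple of $2i\delta_0-(1-i)\delta_1+(1+i)\delta_\eps$. The operator $\cF T^2\cF$ is the shift by $\pi$, and following it by $T$ turns this function into a multiple of $f_{-i}$.
\end{enumerate}

\subsection{The levels $23$, $44$ and $63$}
We turn to case (1) of Proposition \ref{prop:h}. Every cusp is now a zero of $h$, and we use the pair $(\infty,0)$. The form $h$ is an eigenvector of $T$ and $\cF$. So every image of $\mu_1$ under the group that they generate is \emph{flat}, meaning that its absolute values are $0$ and $1$. All these images have the same value of $\nu$.

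\begin{enumerate}
\item For $N=23$, $\mu_1$ has type $[2,1,3]$, and $F$ is unique.

\item For $N=63$, \eqref{eq:divides} leaves $\fa=\cO$ and $\fa=\sqrt3\,\cO$.

In the first case $\mu_1$ is a function on $\cO/3\cO$. At every cusp its support contains at most one point from each coset of $\ZZ/3\ZZ$. By Lemma \ref{lem:UP}, both $\mu_1$ and $T\mu_1$ are multiples of characters on an affine line. This is impossible, since the norm form is anisotropic modulo $3$.

So $\mu_1$ has type $\sqrt3\,\cO=[3,3,6]$, and $F$ is unique.

\item For $N=44$ and $\fa=\cO$, Lemma \ref{lem:half} gives the type $[3,2,4]$, so $F$ is $\sC_1$.

Otherwise we may assume that $\mu_1=-1_L$ with $L=\sqrt2\,\cO=[2,2,6]$. Then $\mu_2$ is a function on $\cO/2\cO$. By \eqref{eq:wall}, $\mu_2(0)=0$ and $\mu_2(1)=1$. At the other cusp we get $\cF\mu_2(0)=0$, so $\mu_2(\varpi)+\mu_2(\bar\varpi)=-1$.

The vectors $(\varpi,\sqrt2)$ and $(\varpi-1,\sqrt2)$ are too close for both to be walls. So one of the two values is $0$ and the other is $-1$. Hence $F$ is $\sC_2$ or its mirror image.
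\end{enumerate}

\subsection{The level $80$}
Here $\fa=\cO$ or $\mathfrak b$, and $f=-\mu_1$ is a function on $\fa/2\fa$. List the classes as zero, the two classes of odd norm, and the remaining class. Then $T=\operatorname{diag}(1,t,t,-1)$ with $t=\pm i$. The support of $f$ has at least two points.

\emph{Three points.} The transforms $\cF f$ and $\cF Tf$ each have a zero. So the ratios of the nonzero values of $f$, and also those of $Tf$, are sixth roots of unity. But $T$ multiplies one of these ratios by $\pm i$, a contradiction.

\emph{Four points.} In this case $\fa=\mathfrak b$. Write $f=(1,f_1,f_2,f_3)$. The nontrivial autocorrelations of $f$ and $Tf$ vanish. This gives $f_3=-f_1f_2$ and $\re(f_1f_2)=\re(f_1\bar f_2)=0$. Up to a character and a mirror image, $f=(1,1,i,-i)$. The unit discs cover $\CC$, so $F$ is $\sE$.

\emph{Two points.} Both $f$ and $Tf$ are multiples of characters on the support. So $\mu_1$ has type $\mathfrak p=[4,4,6]$ or $\sqrt2\,\cO=[2,0,10]$.

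In the first case we normalize $\mu_1=\rho$. Then $\mu_2$ and $\cF\mu_2$ are supported on the classes of $\alpha$ and $\bar\alpha$ in $\mathfrak b/2\mathfrak b$, so $\mu_2=\kappa\rho'$ for some $\kappa$.

Suppose that $\kappa\neq0$. Then $(\alpha,\sqrt2)$ and $(-\bar\alpha,\sqrt2)$ are walls. Reflecting one in the other gives $\mu_4(\iota)=-\kappa^2$. Reflecting $(-1,1)$ in $(1,1)$ gives $\mu_4(1)=1$. Moreover, $\mu_4(0)=\mu_4(1+\iota)=0$, since $h$ has no terms $q^2$ or $q^4$. At the other cusp we get $\cF\mu_4(0)=0$, so $\kappa^2=1$. In all cases, therefore, $F=\sD_\kappa$ with $\kappa\in\{0,\pm1\}$.

In the second case $F$ is unique, and it is conjugate to $\sD_1$. Indeed, applying $\cF$ to $\sD_1$ in the variable $y$ gives a multiple of $\rho\otimes1_{2\cO}+\rho'\otimes1_{\sqrt2+2\mathfrak b}$. The first Fourier--Jacobi coefficient of this form has type $[2,0,10]$.

\subsection{The level $128$}
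Here $\mu_1$ is a function on $\cO/4\cO$, and
\[
\cF f(a+b\pi)=\frac14\sum_{a',b'\bmod4}i^{ab'-a'b}f(a'+b'\pi),\qquad Tf(x)=\ee(|x|^2/8)f(x).
\]

\begin{lemma}
Up to the Heisenberg group, $\mu_1=-\gamma_1+\zeta\gamma_\eps$ with $|\zeta|\in\{0,1\}$.
\end{lemma}

\begin{proof}
For $v,w\in\cO/2\cO$, let $\gamma_{v,w}$ be a flat function with support $v+2\cO$ whose transform has support $w+2\cO$. We may take $\gamma_{v,v}=\gamma_v$. These sixteen functions form a basis. Up to scalars, the Heisenberg group translates their labels. The operators $\cF$ and $T$ send $(v,w)$ to $(w,v)$ and $(v,w+\pi v+\pi)$.

We have
\[
\cF T^2\cF f(x)=\tfrac{1+i}2f(x+2)+\tfrac{1-i}2f(x+2+2\pi).
\]
If $f$ and this function are both flat, then $f(x+2\pi)=\pm f(x)$ for each $x$. Split $\mu_1$ into four parts according to the labels modulo $\pi$. These are its joint eigencomponents for the shift by $2\pi$ and multiplication by $(-1)^{|x|^2}$. At every cusp they have disjoint supports, so each of them is flat.

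Consider one part. After a translation of labels, we may assume that its labels are units. On a coset $v+2\cO$ it equals $A\gamma_{v,1}+B\gamma_{v,\eps}$. With suitable normalization its absolute values there are $|A\pm B|$, and after applying $\cF T\cF$ they are $|A\pm iB|$. All four numbers lie in $\{0,1\}$, which forces $AB=0$.

So at every cusp, $\mu_1$ is a sum of basis functions with distinct first labels and coefficients of modulus one. Suppose that the labels of two terms differ by $(v,w)$. Then none of $v$, $w$, $v+\pi w$, $w+\pi v$ is $0$ or $1$. This forces $v=w=\pi$, and the lemma follows.
\end{proof}

By \eqref{eq:wall}, $\mu(x,\pi)=\zeta\gamma_\eps(x)$ for $x\notin1+2\cO$. The same holds at the other cusp, because $\cF$ fixes $\gamma_1$ and $\gamma_\eps$. Therefore
\[
\mu(x,\pi)=\kappa\gamma_1(x)+\zeta\gamma_\eps(x),\qquad |\kappa|\in\{0,1\}.
\]
We claim that $\zeta^4,\kappa^4\in\{0,1\}$.

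Admissibility with respect to $1+2\cO$ forces the height of every wall to be a power of $2$. The formula for $s_r$ then shows that $W$ preserves the set of $(x,y)\in\cO^2$ with $|x|^2$ odd. The exponents of $h$ are odd. Hence $\mu(\cdot,\pi^j)$ and its transform are supported on elements of odd norm, and so
\begin{equation}\label{eq:anti}
\mu(1+2\pi,\pi^j)=-\mu(1,\pi^j).
\end{equation}

Reflecting $(-1,1)$ and $(1-2\pi,1)$ in the wall $(1,1)$ gives $\mu(1,2)=1$ and $\mu(1+2\pi,2\pi)=-1$. If $\zeta\neq0$, then reflecting $(\eps-2,1)$ in the wall $(\eps,1)$ gives $\mu(1+2\pi,2)=-\zeta^4$. If $\kappa\neq0$, then reflecting $(-1,\pi)$ in the wall $(1,\pi)$ gives $\mu(1,2\pi)=\kappa^4$. The claim now follows from \eqref{eq:anti}.

By Lemma \ref{lem:gap} for $L=2\cO=[4,0,8]$, we have $F=\sB_{\zeta,\kappa}$. We may take $\zeta,\kappa\in\{0,1\}$.

Finally, $\sB_{1,1}$ is conjugate to $\sB_{0,0}$. Indeed, the operator $\cF T^2$ with $N=32$, acting on $y$, turns $\sB_{1,1}$ into a multiple of $\gamma_1\otimes\delta_0-\gamma_\eps\otimes\delta_1$. For this form $\mu_1$ has type $2\cO$ and $\mu_2=0$, so $\zeta=\kappa=0$.

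Altogether we have found at most $8$ forms with an Eisenstein boundary value, and at most $1+1+2+3+3=10$ with a cuspidal one.

\section{Conjugacy classes and product expansions}\label{sec:final}

In this section we complete the proof of Theorem \ref{MTH}.

\begin{proposition}
The $18$ forms in Table \ref{tab:main} are pairwise non-conjugate.
\end{proposition}

\begin{proof}
It suffices to compare forms with the same $d$. Every mirror passes through a zero of $h$, where it is equivalent to the mirror of a wall. For walls of heights $m,m'$ at zeros $u\neq u'$, the ratio of the norms of the normal vectors is $mm'N(u,u')$ modulo squares. The subgroup $G\subset\QQ^\times/\QQ^{\times2}$ generated by these ratios is an invariant of $F$. It gives the following distinctions.
\begin{itemize}
\item For $d=-7$, $G=\langle7\rangle$ for the first form, while $3\in G$ for the second.
\item For $d=-11$, $2\in G$ only for $\sC_2$.
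\item For $d=-15$, $30\in G$ only for the second form.
\item For $d=-8$, $3\in G$ only for $\Phi_g$.
\end{itemize}

Let $d=-20$. The functions $\sD_\kappa$ and $\sE$ change sign under the scalar $(2+\iota)/3$, acting $2$-adically. This scalar has norm one, so it commutes with the Weil representation. These forms therefore vanish at all $0$-dimensional cusps, unlike $\Phi_g$.

We have $2\in G$ for $\sD_1$, and $G=\langle5\rangle$ for $\sD_0$ and $\sE$. For the last two, rescale the quadratic space so that the normal vector of some mirror has norm one. We get $2U\oplus\QQ\cO$ for $\sD_0$ and $2U\oplus\QQ\mathfrak b$ for $\sE$, and these are not isometric.

The five remaining functions with $d=-8$ are Schwartz functions on $K_2^2$, where $K_2=K\otimes\QQ_2$. Each is an eigenvector of the group of scalars of norm one. Suppose that the theta series of $\varphi$ and $\varphi'$ are conjugate under $g$. Compare Fourier coefficients at vectors whose components at the odd primes are close to a fixed primitive vector. This shows that $\varphi'$ is a multiple of the image of $\varphi$ under the $2$-adic action of $g$.

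So the eigenvalue of $\eps/\bar\eps$ is an invariant. It is $1$ for $\sA_j$ and $-1$ for $\sB_{\zeta,\kappa}$.

Another invariant is whether $\varphi$ is a joint eigenvector of a self-dual lattice in the symplectic space $K_2^4$, acting by shifts and characters. This holds for $\sA_1$, $\sB_{0,0}$ and $\sB_{0,1}$. It fails for $\sA_2$ and $\sB_{1,0}$, whose supports are not cosets. Finally, the lattice is stable under $\cO$ for $\sB_{0,1}$, but not for $\sB_{0,0}$.
\end{proof}

We now use Bruinier's converse theorem \cite[Corollary 1.3]{Bru14}. Let $M=U\oplus\Lambda$ be even of signature $(l,2)$, with $l\geq3$ and $\Lambda$ isotropic. The theorem concerns a modular form for the discriminant kernel of $M$ whose divisor is a linear combination of the Heegner divisors $Z(m,\gamma)$, $\gamma\in M'/M$. It states that such a form is an automorphic product on $U\oplus\Lambda_0$ for some sublattice $\Lambda_0\subset\Lambda$.

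\begin{proposition}
The forms $\sA_1,\sA_2,\sB_{0,0},\sB_{1,0},\sC_1,\sC_2,\sD_0,\sD_1$ are automorphic products.
\end{proposition}

\begin{proof}
By the Heisenberg group we normalize $\mu_1=-\gamma_0-\zeta\gamma_\pi$ for $\sB_{\zeta,0}$, and $\mu_1=-1_{\mathfrak p}$ for $\sD_\kappa$. All eight forms then have rational Fourier coefficients. At the cusp $0$ each has the wall $(0,1)$ with phase $1$, which gives the mirror $\det Z=-1/N$.

We give the space of translations the quadratic form $Q(B)=-N\det B$. The reflection $s$ in this mirror then exchanges the two generators of $U$.

Since $N/|d|$ is a power of $2$, there is an even lattice $\Lambda$ of translations fixing $F$ such that $Q(\Lambda)\not\subset p\ZZ$ for every odd prime $p$. We may take integral diagonal entries, and off-diagonal entries in the inverse different scaled by a suitable power of $\sqrt2$. Put $M=U\oplus\Lambda$.

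Let $\lambda,\lambda'\in M'$ be primitive vectors with the same positive norm and the same class modulo $M$. It suffices to show that if $\lambda^\perp$ is a mirror, then so is $\lambda'^\perp$. Indeed, the divisor is then an integral combination of Heegner divisors, and $F$ is modular for the discriminant kernel by Koecher's principle.

Let $\Omega$ be the closure, in the finite adeles, of the set of vectors of this norm that define mirrors. By strong approximation for the spin group of $\lambda^\perp$, every rational vector in $\Omega$ defines a mirror. The set $\Omega$ is stable under $s$, under the translations by $\Lambda\otimes\hat\ZZ$, and under their conjugates by $s$.

It is also stable under the elements $\operatorname{diag}(t,t^{-1})$ of $\mathrm O(U\otimes\hat\ZZ)$. To see this, write a mirror as $\tr(RZ)=b$ for the form $F|\gamma$, with $\gamma\in\SL_2(\ZZ)$. Vanishing on it is a system of linear relations among the Fourier coefficients, whose coefficients are powers of $\ee(b)$.

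The Galois automorphism attached to $t$ changes $b$ to $tb$. Since $F$ has rational coefficients, it changes $F|\gamma$ to $F|\gamma'$, where $\gamma'$ is congruent to $\operatorname{diag}(t,1)\,\gamma\operatorname{diag}(t,1)^{-1}$. This is the Galois action on the Weil representation \cite{McG03}. The stability of $\Omega$ follows.

Write $\lambda=(a,R,b)$ with $R\in\Lambda'$. The translations and their conjugates act by
\[
(a,R,b)\mapsto\big(a,\ R+aB,\ b+(R,B)+aQ(B)\big),
\]
and by the same formula with $a$ and $b$ exchanged. We can make $a$ a unit at every prime $p$, as follows.

If neither $a$ nor $b$ is a unit, then $R$ is primitive, and we choose $B$ so that $(R,B)$ is a unit. If only $b$ is a unit and $p$ is odd, then $(R,B)+bQ(B)$ is a unit for a suitable $B$. If only $b$ is a unit at $p=2$, we apply $s$ before doing anything else.

We then make $a=1$ and move $R$ to a fixed representative of its class. The norm determines $b$. So $\lambda$ and $\lambda'$ have the same normal form, and $\lambda'\in\Omega$.
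\end{proof}

Together with the eight forms $\Phi_g$, this gives $16$ automorphic products. The proof of Theorem \ref{MTH} is complete.

\end{document}
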